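\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Queer matrices and the Amitsur--Levitzki theorem]{Queer matrices and the Amitsur--Levitzki theorem in characteristic $p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least degree of a standard identity for matrices over the Grassmann algebra $E$ in characteristic $p>2$. It is $(2n-1)p+1$ for $M_n(E)$, and $2a+2(p-1)b$ for the algebra $M_{a,b}$ of supermatrices, $a\geq b$. The first number is the nilpotency index, modulo $p$-th powers, of the generic odd element of the \emph{queer} matrix superalgebra. We diagonalize this element by inverting an odd differentiation with nonzero square, the operator which gives the propagator of Barannikov's matrix integrals. As a consequence we find the least $K$ such that these algebras satisfy all multilinear identities of $K\times K$ matrices. For $E$ itself $K=p$.
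\end{abstract}

\maketitle

\emph{Notations.} The ground field $k$ has characteristic $p>2$. We denote by $E=E_0\oplus E_1$ the unital Grassmann algebra on countably many generators, and by $E^m$ its subalgebra on $m$ generators. For $a\geq b\geq 1$, the algebra $M_{a,b}\subset M_{a+b}(E)$ consists of the matrices whose diagonal blocks, of sizes $a$ and $b$, have entries in $E_0$, and whose other two blocks have entries in $E_1$. The standard polynomial is
\[
s_N=\sum_{\sigma\in\mathbb S_N}\sgn(\sigma)\,z_{\sigma(1)}\cdots z_{\sigma(N)} .
\]
The identity $s_N=0$ implies $s_{N+1}=0$. For an algebra $A$, we write $\st(A)$ for the least $N$ such that $A$ satisfies $s_N=0$, and $\kappa(A)$ for the least $K$ such that $A$ satisfies every multilinear identity of $M_K(k)$.

\section{Standard identities and odd matrices.}

\subsection{The least degree problem.}

The Amitsur--Levitzki theorem \cite{AL} says that $\st(M_n(k))=2n$. The problem of extending it to matrices over $E^m$ was raised in \cite{MMSW} and studied in \cite{F,BM}. In characteristic zero the answer grows without bound with $m$. In characteristic $p$ it does not. Kemer proved that every PI algebra then satisfies a standard identity \cite{K1}, and even all multilinear identities of some matrix algebra \cite{K2}. So $\st(A)\leq 2\kappa(A)<\infty$. I compute both numbers for $M_n(E)$ and $M_{a,b}$, the two series which, together with $M_n(k)$, are the building blocks of Kemer's structure theory.

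Let us recall what is known. One has $\st(E)=p+1$, see \cite{GK}. For an algebra $A$ satisfying $s_N$, Domokos \cite{D}, improving on Berman \cite{Be}, proved that $M_n(A)$ satisfies the standard identity of degree $(N-1)n^2+1$. This gives $\st(M_n(E))\leq pn^2+1$, while triangular matrices give $\st(M_n(E))\geq n(p+1)$. The value of $\st(E)$ shows only that $\kappa(E)\geq (p+1)/2$. Kemer asked whether $E$ satisfies the identities of $M_2(k)$ when $p=3$, and Giambruno and Koshlukov showed that it does not (loc.cit.).

A better upper bound comes from trace identities. The argument goes back to Razmyslov \cite{Ra} and Kemer \cite{K2}, and I claim no novelty for it.

\begin{proposition}\label{trace}
$\kappa(M_{a,b})\leq a+(p-1)b$ and $\kappa(M_n(E))\leq np$.
\end{proposition}

\begin{proof}
Put $K=a+(p-1)b$, and let $f(z_1,\ldots,z_N)$ be a multilinear identity of $M_K(k)$. Reading each cyclic word in $\operatorname{tr}(z_0f)$ as a cycle, we get an element $\varphi\in k[\mathbb S_{N+1}]$ which acts by zero on $(k^K)^{\otimes(N+1)}$. By the theorem of De Concini and Procesi \cite{DP}, in any characteristic the kernel of this action is the two-sided ideal generated by the antisymmetrizer on $K+1$ letters, and is zero if $N+1\leq K$.

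This antisymmetrizer also kills the super vector space $(k^{a|b})^{\otimes(K+1)}$. Indeed, a basis tensor either repeats an even vector, or contains some odd vector at least $p$ times, which produces a factor $p!$. So $\varphi$ acts by zero on $(k^{a|b})^{\otimes(N+1)}$. Taking the supertrace of its product with $A_0\otimes\cdots\otimes A_N$, we get
\[
\str\bigl(A_0f(A_1,\ldots,A_N)\bigr)=0\qquad\text{for all }A_i\in M_{a,b}.
\]
Let $A_0$ run over the matrix units, multiplied by $1$ or by a new generator of $E$. It follows that $f(A_1,\ldots,A_N)=0$.

Finally, $M_n(E)$ embeds in $M_{n,n}$: a matrix with even part $A'$ and odd part $A''$ goes to $\left(\begin{smallmatrix}A'&A''\\A''&A'\end{smallmatrix}\right)$.
\end{proof}

Thus $n(p+1)\leq\st(M_n(E))\leq 2np$. We shall see that for $n\geq2$ both inequalities are strict.

\subsection{The generic odd matrix.}

Let $x=(x_{ij})$ be the generic $n\times n$ matrix with commuting entries, and let $\Omega$ be the exterior algebra on the entries of a second matrix $\xi=(\xi_{ij})$. Adjoin to $k[x]\otimes\Omega$ an odd element $\pi$ such that
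\[
\pi^2=1,\qquad \pi x_{ij}=x_{ij}\pi,\qquad \pi\xi_{ij}=-\xi_{ij}\pi .
\]
We denote the resulting superalgebra by $k[x]\otimes\Omega\langle\pi\rangle$, and by $J$ its ideal generated by the central elements $x_{ij}^p$. The queer superalgebra is $q(n)=M_n(k)\oplus\pi M_n(k)$, and
\begin{equation}
X=\pi x+\xi
\end{equation}
is its generic odd element with Grassmann coefficients. For $M_{a,b}$ we use the specialization $X_{a,b}$ of $X$, with $n=a+b$, in which the diagonal blocks of $x$ and the off-diagonal blocks of $\xi$ are zero.

The following is a version of Rosset's device \cite{Ro}.

\begin{proposition}\label{dict}
The algebra $M_n(E)$ satisfies $s_N=0$ if and only if all entries of $X^N$ lie in $J$. The same holds for $M_{a,b}$ and $X_{a,b}$. If an entry of $X^N$ contains a monomial outside $J$ of degree $m$ in $x$, then $s_N=0$ fails already in $M_n(E^m)$.
\end{proposition}

\begin{proof}
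The entries of $X^N$ lie in the subalgebra generated by the $\pi x_{ij}$ and the $\xi_{ij}$. Its defining relations say that the $\pi x_{ij}$ commute with each other, the $\xi_{ij}$ generate an exterior algebra, and the two families anticommute.

Let $A_l=A_l'+A_l''$, $1\leq l\leq N$, be elements of $M_n(E)$ split into even and odd parts. Let $\Theta$ be the exterior algebra on $\theta_1,\ldots,\theta_N$. The assignment
\[
\xi_{ij}\mapsto\sum_l\theta_l\otimes(A_l')_{ij},\qquad
\pi x_{ij}\mapsto\sum_l\theta_l\otimes(A_l'')_{ij}
\]
respects these relations, so it defines a homomorphism to the ordinary tensor product $\Theta\otimes E$. This homomorphism sends $X^N$ to $\theta_1\cdots\theta_N\otimes s_N(A_1,\ldots,A_N)$. It kills $(\pi x_{ij})^p$, because the image of $\pi x_{ij}$ is a sum of commuting elements with square zero. This proves the ``if'' part.

Conversely, suppose that an entry of $X^N$ contains a monomial in which every $x_{ij}$ has an exponent $\alpha_{ij}<p$. Take for the $A_l$ one matrix unit $e_{ij}$ for each factor $\xi_{ij}$ of this monomial, and one matrix $ve_{ij}$ for each factor $x_{ij}$, with $m$ distinct generators $v$ of $E$. Every other monomial of degree $N$ is sent to zero. The chosen one is sent to $\pm\prod\alpha_{ij}!$ times a basis element of $\Theta\otimes E^m$, which is nonzero. The same proof applies to $M_{a,b}$.
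\end{proof}

\subsection{The odd differentiation.}

In \cite[\S2.2]{B} Barannikov considers the commutator with an odd diagonal element of the queer superalgebra. It is an odd differentiation with nonzero square, and its regularized inverse is the propagator of his matrix integral. I use the same inverse to remove the off-diagonal part of $X$. Normal forms of this kind are familiar from the invariant theory of $q(n)$. What matters here is that the normal form has no pole when a single eigenvalue vanishes, and that the $p$-th power removes the corrections to the eigenvalues.

\begin{proposition}\label{diag}
Let $O$ be a commutative $k$-algebra, and let $\lambda_1,\ldots,\lambda_n\in O$ be such that $\lambda_i^2-\lambda_j^2$ is invertible for $i\neq j$. Let $\Lambda=\pi\diag(\lambda_1,\ldots,\lambda_n)$, and let $\eta$ be a matrix whose entries are $O$-linear combinations of the generators of $\Omega$. Then $(\Lambda+\eta)^2$ is conjugate in $M_n(O\otimes\Omega\langle\pi\rangle)$ to
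\[
\diag(\mu_1^2,\ldots,\mu_n^2),
\]
where the $\mu_i\in O\otimes\Omega$ are even and $\mu_i^p=\lambda_i^p$.
\end{proposition}

\begin{proof}
Let $\mathfrak n\subset O\otimes\Omega\langle\pi\rangle$ be the nilpotent ideal generated by the $\xi_{ij}$. The supercommutator $I_\Lambda=[\Lambda,\cdot\,]$ preserves the space of off-diagonal matrices with entries in $\mathfrak n^r$. Its square is $[\Lambda^2,\cdot\,]$, which multiplies the $(i,j)$ entry by $\lambda_i^2-\lambda_j^2$. Hence $I_\Lambda$ is an odd bijection of this space.

Let $Z$ be an odd matrix, congruent to $\Lambda$ modulo $\mathfrak n$, whose off-diagonal part $Y$ has entries in $\mathfrak n^r$, $r\geq1$. Put $\varepsilon=I_\Lambda^{-1}Y$, an even matrix. Then
\[
(1+\varepsilon)Z(1+\varepsilon)^{-1}\equiv Z-[\Lambda,\varepsilon]=Z-Y\pmod{\mathfrak n^{r+1}} .
\]
Starting from $Z=\Lambda+\eta$, after finitely many steps we reach an odd diagonal matrix congruent to $\Lambda$.

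Its entries have the form $\pi\mu_i+\theta_i$, where $\theta_i\in O\otimes\Omega$ is odd, $\mu_i\in O\otimes\Omega$ is even, and $\mu_i\equiv\lambda_i$ modulo $\mathfrak n$. Since $\pi\theta_i+\theta_i\pi=0$ and $\theta_i^2=0$, the square of such an entry is $\mu_i^2$. Finally, $\mu_i-\lambda_i$ is a sum of commuting elements with square zero, so its $p$-th power vanishes.
\end{proof}

\section{The least degrees.}

\subsection{Queer matrices.}

\begin{theorem}\label{main}
For all $n\geq1$,
\[
\st(M_n(E))=(2n-1)p+1 .
\]
The same value holds for $M_n(E^m)$ whenever $m\geq(2n-1)p-1$.
\end{theorem}

By Proposition \ref{dict} we have to show that $X^{(2n-1)p+1}$ vanishes modulo $J$ and that $X^{(2n-1)p}$ does not. We may assume that $k$ is algebraically closed.

\begin{proof}[Proof of the upper bound]
Write
\[
\det(T-x^2)=T^n+\gamma_1T^{n-1}+\cdots+\gamma_n,\qquad \gamma_n=(-1)^n(\det x)^2 .
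\]
The $\gamma_j$ and $\det x$ are polynomials without constant term, so their $p$-th powers lie in $J$. I claim first that
\begin{equation}\label{CH}
X^{2np}+\gamma_1^pX^{2(n-1)p}+\cdots+\gamma_{n-1}^pX^{2p}+\gamma_n^p=0 .
\end{equation}
This is a polynomial identity in $x$. So it is enough to check it for $x\in M_n(k)$ whose eigenvalues $\lambda_i$ have distinct squares. Conjugating by an element of $GL_n(k)$, we make $x$ diagonal and replace $\xi$ by a matrix $\eta$ as in Proposition \ref{diag}. Then $X^{2p}$ is conjugate to $\diag(\mu_i^{2p})=\diag(\lambda_i^{2p})$. This matrix is annihilated by
\[
\prod_i(T-\lambda_i^{2p})=T^n+\gamma_1^pT^{n-1}+\cdots+\gamma_n^p,
\]
which proves (\ref{CH}).

The matrix $X$ becomes invertible once $\det x$ is inverted, because $\xi$ has entries in a nilpotent ideal. I claim next that
\begin{equation}\label{pole}
W=(\det x)^pX^{1-p}\quad\text{has entries in }k[x]\otimes\Omega\langle\pi\rangle .
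\end{equation}
Expand the entries of $W$ in the monomial basis of $\Omega\langle\pi\rangle$. If (\ref{pole}) fails, some coefficient equals $F/(\det x)^r$, with $r\geq1$ and $F$ not divisible by the irreducible polynomial $\det x$. Choose a general point of the hypersurface $\det x=0$. At this point $F\neq0$, and the point has the form $g\diag(\lambda_1,\ldots,\lambda_{n-1},0)g^{-1}$, where $\lambda_1^2,\ldots,\lambda_{n-1}^2$ are distinct and nonzero. Along the line
\[
x(t)=g\diag(\lambda_1,\ldots,\lambda_{n-1},t)\,g^{-1}
\]
our coefficient has a pole at $t=0$.

On the other hand, Proposition \ref{diag} applies to the local ring $O=k[t]_{(t)}$, with $\lambda_n=t$. The exponent $1-p$ is even. Hence $X^{1-p}$ is conjugate, by a matrix which is regular at $t=0$ together with its inverse, to
\[
\diag(\mu_i^{1-p})=\diag(\mu_i/\lambda_i^p).
\]
Multiplication by $(\det x)^p=\prod\lambda_i^p$ clears these denominators. So $W$ is regular at $t=0$. This contradiction proves (\ref{pole}).

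Now multiply (\ref{CH}) by $X^{1-p}$:
\[
X^{(2n-1)p+1}=-\sum_{j=1}^{n-1}\gamma_j^p\,X^{(2n-2j-1)p+1}-(-1)^n(\det x)^p\,W .
\]
Every term on the right has its entries in $J$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Put $N=(2n-1)p$ and $h=(p-1)/2$. Set all variables equal to zero except $\xi_{nn}$ and the tridiagonal entries
\[
a_i=x_{ii},\qquad b_i=x_{i,i+1},\qquad c_i=x_{i+1,i}.
\]
Write $y_i=b_ic_i$ and $\Delta_\pm=\det(1\mp x)$. Since $N-1$ is even, the coefficient of $\xi_{nn}$ in the entry $(X^N)_{11}$ is
\[
\sum_{i+j=N-1}(-1)^j(x^i)_{1n}(x^j)_{n1}.
\]
This is the part of degree $N-1$ of the power series
\begin{equation}\label{cramer}
\bigl((1-x)^{-1}\bigr)_{1n}\bigl((1+x)^{-1}\bigr)_{n1}
=(-1)^{n-1}\frac{y_1\cdots y_{n-1}}{\Delta_+\Delta_-},
\end{equation}
where we used Cramer's rule. We show that the monomial
\begin{equation}\label{mon}
\prod_{i=1}^na_i^{p-1}\prod_{i=1}^{n-1}(b_ic_i)^{h+1}
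\end{equation}
occurs in (\ref{cramer}). It has degree $n(p-1)+(n-1)(p+1)=N-1$, and all its exponents are less than $p$. So this will prove the lower bound, using only $N-1$ generators of $E$.

We use the following special case of MacMahon's master theorem:
\begin{equation}\label{mac}
\frac1{\Delta_\pm}=\sum_{r_1,\ldots,r_{n-1}\geq0}\ \prod_{i=1}^{n-1}y_i^{r_i}\prod_{i=1}^n\binom{r_{i-1}+r_i}{r_i}(1\mp a_i)^{-r_{i-1}-r_i-1},
\end{equation}
where $r_0=r_n=0$. It follows by induction on $n$. Indeed, a tridiagonal determinant with diagonal entries $d_1,\ldots,d_n$ equals $d_n$ times the determinant of size $n-1$ in which $d_{n-1}$ is replaced by $d_{n-1}-y_{n-1}/d_n$, and
\[
(d_{n-1}-y_{n-1}/d_n)^{-r-1}=\sum_{l\geq0}\binom{r+l}{l}\,y_{n-1}^l\,d_n^{-l}\,d_{n-1}^{-r-l-1}.
\]

We also need, for $R,L\geq0$ with $R+L\leq p-1$, the coefficient
\begin{equation}\label{coef}
[a^{p-1}]\,(1-a)^{-R-1}(1+a)^{-L-1}=\binom{R+L}{L}2^{\,p-1-R-L}\quad\text{in }k.
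\end{equation}
Modulo $a^p$ this series equals the polynomial $(1-a)^{p-1-R}(1+a)^{p-1-L}$, of degree at most $2p-2$. For polynomials of such degree the coefficient of $a^{p-1}$ is unchanged by translations, because $\binom{j}{p-1}=0$ in $k$ for $p\leq j\leq2p-2$. After the translation $a\mapsto a-1$ the polynomial becomes $(2-a)^{p-1-R}a^{p-1-L}$. Its coefficient of $a^{p-1}$ is $(-1)^L\binom{p-1-R}{L}2^{p-1-R-L}$, which equals the right side of (\ref{coef}).

Multiply the expansions (\ref{mac}) for the two signs, with summation indices $r_i$ and $l_i$. We want the coefficient of $\prod a_i^{p-1}\prod y_i^h$. Thus $r_i+l_i=h_i$, where $h_0=h_n=0$ and $h_i=h$ for $0<i<n$. Apply (\ref{coef}) to the variable $a_i$, with $R=r_{i-1}+r_i$ and $L=l_{i-1}+l_i$. The $i$-th factor is then $2^{p-1-h_{i-1}-h_i}$ times
\[
\binom{R}{r_i}\binom{L}{l_i}\binom{R+L}{L}
=\frac{(h_{i-1}+h_i)!}{r_{i-1}!\,r_i!\,l_{i-1}!\,l_i!}
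=\binom{h_{i-1}+h_i}{h_i}\binom{h_{i-1}}{r_{i-1}}\binom{h_i}{r_i}.
\]
The sums over the different $r_i$ now separate, and each of them gives $\sum_r\binom hr^2=\binom{2h}{h}$. So the coefficient of (\ref{mon}) in (\ref{cramer}) is, up to a sign and a power of $2$,
\[
\binom{2h}{h}^{n-1}\prod_{i=1}^n\binom{h_{i-1}+h_i}{h_i}.
\]
It is nonzero in $k$, since $2h<p$.
\end{proof}

In particular, the Amitsur--Levitzki theorem does not extend multiplicatively to noncommutative coefficients. The ring $E$ satisfies $s_{p+1}$, but for $n\geq2$ the ring $M_n(E)$ does not satisfy $s_{n(p+1)}$. For example, when $p=3$ we have $\st(E)=4$ and $\st(M_2(E))=10$. I do not determine $\st(M_n(E^m))$ for $m<(2n-1)p-1$. For such $m$ the theorem gives only an upper bound.

\subsection{Supermatrices.}

\begin{theorem}\label{super}
For all $a\geq b\geq1$,
\[
\st(M_{a,b})=2a+2(p-1)b .
\]
\end{theorem}

\begin{proof}
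The upper bound follows from Proposition \ref{trace} and the Amitsur--Levitzki theorem. It remains to show that $X_{a,b}^N$ is nonzero modulo $J$ for $N=2bp+2(a-b)-1$.

Name the indices of the first block $u_1,\ldots,u_{a-b},v_1,v_3,\ldots,v_{2b-1}$, and those of the second block $v_2,v_4,\ldots,v_{2b}$. We regard matrix entries as edges between indices, and set all variables equal to zero except the following:
\begin{itemize}
\item the entries of $x$ on the $2b$ edges of the cycle $v_1\to v_2\to\cdots\to v_{2b}\to v_1$;
\item the entries $\xi_2,\ldots,\xi_{2b}$ of $\xi$ on the loops at $v_2,\ldots,v_{2b}$;
\item the entries of $\xi$ on the loops at the $u_i$, and on the edges of the path $u_1\to\cdots\to u_{a-b}\to v_1$.
\end{itemize}
Consider the monomial containing each of these entries of $x$ to the power $p-1$ and each of these entries of $\xi$ once. It has degree $N$ and lies outside $J$. We compute its coefficient in the $(u_1,v_1)$ entry of $X_{a,b}^N$, or in the $(v_1,v_1)$ entry if $a=b$.

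The first $2(a-b)$ steps of a contributing walk are forced. After them the walk goes $p-1$ times around the cycle, and takes each of the remaining loops during one of these rounds. Hence the coefficient is, up to a sign, the coefficient of $\xi_2\cdots\xi_{2b}$ in $w^{p-1}$, where
\[
w=\pi(1+\xi_2)\,\pi(1+\xi_3)\cdots\pi(1+\xi_{2b})\,\pi
=(1-\xi_2)(1+\xi_3)\cdots(1-\xi_{2b}).
\]
Write $w=\mu+\theta$ with $\mu$ even and $\theta$ odd. Then $w^p=\mu^p+p\mu^{p-1}\theta=1$. Therefore
\[
w^{p-1}=w^{-1}=(1+\xi_{2b})\cdots(1-\xi_3)(1+\xi_2),
\]
and the coefficient is $\pm1$.
\end{proof}

\subsection{The size of the matrices.}

We can now show that the bounds of Proposition \ref{trace} are attained.

\begin{theorem}
One has
\[
\kappa(M_{a,b})=a+(p-1)b,\qquad \kappa(M_n(E))=np .
\]
In particular, the Grassmann algebra satisfies all multilinear identities of $M_K(k)$ if and only if $K\geq p$.
\end{theorem}

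\begin{proof}
The first equality follows from Proposition \ref{trace}, Theorem \ref{super} and the inequality $\st\leq2\kappa$.

For the second, suppose that an algebra $A$ satisfies all multilinear identities of $M_K(k)$. Then $M_r(A)$ satisfies $s_{2rK}$ for every $r$. Indeed, evaluate $s_{2rK}$ at matrices of the form $e_{i_lj_l}\otimes z_l$. Each entry of the result is a multilinear polynomial in the $z_l$. It vanishes on $M_K(k)$, by the Amitsur--Levitzki theorem for $M_{rK}(k)$, and so it vanishes on $A$.

Take $A=M_n(E)$ and $r=p$. Theorem \ref{main}, applied to $M_{np}(E)$, gives
\[
2pK\geq(2np-1)p+1 .
\]
Thus $K>np-\frac12$, that is, $K\geq np$. The opposite bound on $\kappa(M_n(E))$ is Proposition \ref{trace}. The last assertion follows because every identity of $M_K(k)$ with $K\geq p$ is an identity of $M_p(k)$.
\end{proof}

\end{document}
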